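# Optimal ranking of a permuted isotonic matrix by halving the questions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to rank the rows of a matrix whose columns are isotonic up to an unknown row permutation, given noisy and partial observations. Pilliat, Carpentier and Verzelen showed that the minimax rate is attained in polynomial time, up to polylogarithmic factors. We give a short, self-contained proof of their theorem through a new procedure. It alternately splits the rows according to their sums and removes half of the columns. The analysis uses one scalar Chernoff bound and no spectral estimation. It covers all sampling efforts at once, lowers the polylogarithmic factor, and gives a nearly linear running time.

## 1 Introduction

In crowdsourcing, $n$ experts answer $d$ questions, and an unknown matrix $M\in[0,1]^{n\times d}$ records their probabilities of success. The isotonic model [4] asks only that, of any two experts, one is at least as good as the other on every question. It contains the bi-isotonic model and the strong stochastically transitive model for tournaments [9, 11].

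The main theorem of Pilliat, Carpentier and Verzelen [13, Theorem 2.2] states that the experts can be ranked at the optimal rate in polynomial time. The purpose of this paper is to prove that result by elementary means.

### 1.1 Problem formulation

Let $\mathbb C_{\rm iso}$ be the set of matrices in $[0,1]^{n\times d}$ with nondecreasing columns. For a permutation $\pi$ of $[n]$, put $(M_{\pi^{-1}})_{ik}=M_{\pi^{-1}(i),k}$. We assume that $M_{\pi^{*-1}}\in\mathbb C_{\rm iso}$ for an unknown $\pi^*$. For a sampling effort $\lambda>0$, we observe $N\sim\mathrm{Poisson}(\lambda nd)$ independent pairs $(x_u,y_u)$, where $x_u$ is uniform on $[n]\times[d]$ and
$$y_u=M_{x_u}+\varepsilon_u .$$
The law of $\varepsilon_u$ may depend on $x_u$. It is centered and $1$-subGaussian: $\mathbb E[e^{z\varepsilon_u}\mid x_u]\le e^{z^2/2}$ for all real $z$. The loss of an estimator $\hat\pi$ is $\|M_{\hat\pi^{-1}}-M_{\pi^{*-1}}\|_F^2$.

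### 1.2 Past results on the isotonic model and our contributions

Flammarion, Mao and Rigollet [4] left open whether efficient procedures can be optimal in this model. For square bi-isotonic matrices and $\lambda=n^{o(1)}$, Liu and Moitra [9] reached the rate $n^{7/6+o(1)}$, improving on [11]. The bi-isotonic case with a known column order was solved in [12], and the isotonic case in [13]. Graf, Carpentier and Verzelen [5] later treated level sets of bi-isotonic matrices, under a weaker loss. The recent survey [2] presents the approach of [13], and we know of no other proof of the isotonic rate.

That approach, iterative soft ranking (ISR), thresholds a weighted graph at many levels and packs the resulting overlapping neighborhoods. It selects questions at each dyadic signal height, and shows that a thresholded spectral step contracts the variance of the neighborhoods. It also requires a concentration inequality for sparse Wishart-type matrices, and separate arguments for three ranges of $\lambda$.

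We obtain the same guarantee, with a smaller logarithmic factor, without any of these tools. The simplification comes from changing the estimator, and we make no claim about ISR itself.

### 1.3 Overview of our techniques

There are two ideas.

The first is that *half of the questions can always be removed at little cost*. Take a group of experts whose total scores on a set $Q$ of questions are nearly equal. The covariances between each question and the total score are nonnegative, and they sum to the variance of the total score, which is small. By Markov's inequality, the lower half of these covariances are very small. By isotonicity, the corresponding questions carry little variance. In groups too small for covariances to be estimated, we apply the same Markov argument to the gap between the experts just above and just below the group. After $\lfloor\log_2d\rfloor+1$ halvings, no question is left.

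The second is that *ambiguous experts can be discarded*. We cut the scores along a randomly shifted grid and discard the experts close to a cut. The remaining groups are disjoint and perfectly ordered. Any three experts all survive with probability at least $1/2$, so logarithmically many runs suffice to rank everybody.

Section 3.4 lists the ingredients that we borrow from earlier work.

### 1.4 Notation

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the largest absolute entry, and $\langle\cdot,\cdot\rangle$ for the entrywise inner product. For nonempty $P\subset[n]$ and for $D\subset[d]$, let $\overline M_k(P)$ be the mean of $(M_{ik})_{i\in P}$, and set
$$\omega_k(P)=\max_{i\in P}M_{ik}-\min_{i\in P}M_{ik},\qquad V(P,D)=\sum_{k\in D}\sum_{i\in P}\big(M_{ik}-\overline M_k(P)\big)^2 .$$

## 2 Results

The rate identified in [13] is
$$\rho_{\rm perm}(n,d,\lambda)=\Big(\frac{n^{2/3}\sqrt d}{\lambda^{5/6}}\wedge n\sqrt{\frac d\lambda}\Big)+\frac n\lambda .$$

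### 2.1 Minimax lower bound for permutation estimation

The following is [13, Theorem 2.1]. It is not used in the proof of the main theorem. We reprove it in Appendix D so that the optimality claim is self-contained as well.

**Theorem 2.1.** *There is a numerical constant $c>0$ such that, for $n\ge2$, $d\ge1$, $\lambda\in[1/d,8n^2]$ and standard Gaussian noise, every estimator has worst-case expected loss at least $c\,\rho_{\rm perm}(n,d,\lambda)$.*

### 2.2 Optimal permutation estimation

Our procedure **SAH** (split and halve) is defined in Section 3.

**Theorem 2.2.** *There is a numerical constant $C$ with the following property. Let $n\ge2$, $d\ge1$, $\lambda>0$ and $\delta\in(0,1)$. Whenever $M_{\pi^{*-1}}\in\mathbb C_{\rm iso}$, the output $\hat\pi$ of **SAH** satisfies, with probability at least $1-\delta$,*
$$\|M_{\hat\pi^{-1}}-M_{\pi^{*-1}}\|_F^2\le C\log^5(nd)\log^2(nd/\delta)\,\rho_{\rm perm}(n,d,\lambda).$$
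*It is computed in $O(N+nd\log^3(nd/\delta))$ operations.*

Theorem 2.2 of [13] assumes $\lambda\in[1/d,8n^2]$. For every admissible tuning, its factor in front of $\rho_{\rm perm}$ is at least of order $\log^{12}(nd/\delta)$, and its bound on the failure probability exceeds $\delta$. Our estimator therefore meets that guarantee in full.

The loss never exceeds $nd$. Hence, for $\lambda\in[1/d,8n^2]$, the choice $\delta=(nd)^{-2}$ gives an expected loss $O(\log^7(nd)\rho_{\rm perm})$, which matches Theorem 2.1 up to logarithms.

## 3 Description of the SAH procedure

### 3.1 Parameters and subsampling

Set
$$T=\lfloor\log_2d\rfloor+1,\quad K=6T,\quad R=\Big\lceil\log_2\frac{2n^3}\delta\Big\rceil,\quad \lambda_0=\frac\lambda{3T},\quad \tau^2=\frac{12}{\lambda_0}\log\frac{20ndRT}{\delta}.$$
Send each observation independently to one of $3T$ batches, uniformly at random. Each batch yields a matrix whose entry $(i,k)$ is $\lambda_0^{-1}\sum_u y_u\mathbf 1\{x_u=(i,k)\}$, the sum running over the batch. Call these matrices $Y^{(0)},\dots,Y^{(3T-1)}$. By Poisson thinning, all their entries are independent, and each matrix has mean $M$.

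### 3.2 Description of one run

A run maintains an ordered list of disjoint groups of experts. Each group has its own set $Q$ of active questions. Initially there is one group $[n]$, with $Q=[d]$.

At step $t=0,\dots,T-1$, write
$$q=\lfloor d/2^t\rfloor,\qquad m=(n\tau)^{2/3}\,q/d,\qquad (Y,Y',Y'')=(Y^{(3t)},Y^{(3t+1)},Y^{(3t+2)}).$$
Every active set has size $q$ at the start of the step. We perform the next two operations in turn.

**Splitting the experts.** Draw a fresh shift $U$ uniformly in $\{0,\dots,K-1\}$. For each expert $i$ in a group with active set $Q$, let $\hat s_i$ be the point of $[0,q]$ nearest to $\sum_{k\in Q}Y_{ik}$, and put
$$b_i=U+\Big\lfloor\frac{\hat s_i}{2\tau\sqrt q}\Big\rfloor .$$
Discard $i$ from the run if $K$ divides $b_i$. Split the rest of the group according to the value of $\lfloor b_i/K\rfloor$. The nonempty parts replace the group in the list, in increasing order of this value, and they inherit $Q$.

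**Halving the questions.** For each new group $P$, of size $p$, compute statistics $(Z_k)_{k\in Q}$ as follows.

- *Small groups: $p\le m$.* Line up the surviving experts group after group, by label within each group. Pad the line with virtual experts, having $Y'_{ik}=M_{ik}=0$ at the bottom and $Y'_{ik}=M_{ik}=1$ at the top. Let $a=\lceil m\rceil$, and let $P^-$ and $P^+$ consist of the $a$ experts just before and just after $P$. Set
$$Z_k=\frac1a\sum_{i\in P^+}Y'_{ik}-\frac1a\sum_{i\in P^-}Y'_{ik}.\tag{1}$$

- *Large groups: $p>m$.* For $i\in P$, let $s'_i=\sum_{l\in Q}Y'_{il}$ and $\alpha_i=s'_i-\frac1p\sum_{j\in P}s'_j$. Set
$$Z_k=\hat c_k+\tau\sqrt{pq}\,\hat\omega_k,\qquad \hat c_k=\sum_{i\in P}\alpha_iY''_{ik},\qquad \hat\omega_k=1\wedge\max_{i,j\in P}(Y''_{ik}-Y''_{jk}).\tag{2}$$
Here $\hat c_k$ estimates the unnormalized covariance between question $k$ and the total score. The second term of $Z_k$ compensates for the noise in $\alpha$.

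Keep the $\lfloor q/2\rfloor$ questions with the largest $Z_k$, breaking ties by label. We write $D(P)$ for the set of removed questions.

After step $T-1$, all active sets are empty, and the run returns its list of *final groups*.

### 3.3 Comparison graph and estimator $\hat\pi$

> **Algorithm SAH.**
> 1. Perform $R$ runs on the same matrices, with independent shifts.
> 2. Draw an edge $i\to j$ if, in some run, both experts survive and the final group of $i$ strictly precedes that of $j$.
> 3. Return a permutation $\hat\pi$ with $\hat\pi(i)<\hat\pi(j)$ for every edge $i\to j$. If the graph has a cycle, return any permutation.

Using cumulative column sums for (1), a step costs $O(nd\log(nd))$ operations. Placing an auxiliary vertex between consecutive final groups of each run encodes the constraints with $O(Rn)$ edges, and $\hat\pi$ is then given by a topological sort. This proves the running time in Theorem 2.2.

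### 3.4 Comments on the procedure and relation to the literature

From [12, 13] we take the subsampling, the comparison graph, and the control of the loss by within-group variances. Statistic (1) is a single-window version of the width statistic of [13]. Setting ambiguous experts aside goes back to the trisections of [9, 12]. Randomly shifted grids and the deletion of boundary points are classical in algorithm design [6, 8], as is successive halving in bandit problems [3, 7]. Screening questions by their covariance with the total score is standard in test theory [10]. Finally, Lemma C.1 is a relative of [12, Lemma E.4], which compares the Frobenius and operator norms of a centered isotonic matrix. We prove it directly, using Schur's test and a variant of the contrast of Abelson and Tukey [1].

## Appendix A. Proof of Theorem 2.2

### A.1 Notation and control of the noise

The arguments below hold for any fixed way of ordering experts within a group. We may thus relabel the experts and assume $\pi^*=\mathrm{id}$. Put $\rho_0=n^{2/3}\tau^{5/3}\sqrt d$. At a given step, put $w=2K\tau\sqrt q$. The definition of $m$ gives
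$$\frac{w\,n\tau}{\sqrt m}=2K\rho_0 .\tag{3}$$

For a group $P$, the letter $Q$ always denotes its active set before halving. We write $\omega_k=\omega_k(P)$ and
$$s_i=\sum_{l\in Q}M_{il},\qquad A_k=\big(M_{ik}-\overline M_k(P)\big)_{i\in P},\qquad c_k=\sum_{l\in Q}\langle A_k,A_l\rangle .$$
If $P$ is small and $k\in[d]$, let $\Delta_k=\Delta_k(P)$ be the right side of (1) with $M$ in place of $Y'$.

Let $\xi$ be the event that the following holds at every step of every run. First, each expert present at the start of the step satisfies
$$|\hat s_i-s_i|\le\tau\sqrt q .\tag{4}$$
Second, if $q\wedge m\ge\tau^2$, then for each new group $P$, each $i\in P$ and each $k\in Q$,
$$|Z_k-\Delta_k|\le 2\tau/\sqrt m\qquad\text{if $P$ is small,}\tag{5}$$
$$|s'_i-s_i|\le\tau\sqrt q,\quad |\hat\omega_k-\omega_k|\le2\tau,\quad |\hat c_k-c_k|\le\tau\sqrt p\,\|\alpha\|_\infty+\tau\sqrt{pq}\,\omega_k\qquad\text{if $P$ is large.}\tag{6}$$

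**Lemma A.1.** *We have $\mathbb P(\xi)\ge1-\delta/2$.*

### A.2 General properties of the groups

**Lemma A.2.** *On $\xi$, after each splitting, the groups are correctly ordered: $i<j$ whenever the group of $i$ strictly precedes that of $j$. Moreover, every group $P$ and every nonempty $D\subset Q$ satisfy*
$$\sum_{k\in Q}\omega_k\le w\qquad\text{and}\qquad V(P,D)\le pw\max_{k\in D}\omega_k\le pw .\tag{7}$$

For run $r$, let $V_r$ be the sum of $V(F,[d])$ over its final groups $F$. These quantities control the loss.

**Proposition A.3.** *On the intersection of $\xi$ with an event of probability at least $1-\delta/2$, we have $\|M_{\hat\pi^{-1}}-M\|_F^2\le4\sum_{r=1}^RV_r$.*

The main point is that the removed questions carry little variance.

**Proposition A.4.** *On $\xi$, the groups $P$ formed at any one step of any run satisfy*
$$\sum_PV(P,D(P))\le16K^2\log(en)\,(n\tau^2+\rho_0).$$

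Let us deduce the theorem. Since the mean minimizes the sum of squared deviations, disjoint subsets $F$ of a set $P$ satisfy
$$\sum_FV(F,D)\le V(P,D).\tag{8}$$
A final group is contained in exactly one group $P$ of each step, and the $T$ corresponding sets $D(P)$ partition $[d]$. By (8) and Proposition A.4, on $\xi$,
$$V_r\le16TK^2\log(en)\,(n\tau^2+\rho_0).$$
Applying (7) and (8) to the groups of step $0$, with $D=[d]$, also gives $V_r\le2Kn\tau\sqrt d$.

Let $\phi=\lambda\tau^2=36T\log(20ndRT/\delta)$. As $\phi\ge1$, we have $(n\tau^2+\rho_0)\wedge n\tau\sqrt d\le\phi\,\rho_{\rm perm}$. By Lemma A.1 and Proposition A.3, with probability at least $1-\delta$,
$$\|M_{\hat\pi^{-1}}-M\|_F^2\le64\,RTK^2\log(en)\,\phi\,\rho_{\rm perm}\le C\log^5(nd)\log^2(nd/\delta)\,\rho_{\rm perm}.\qquad\blacksquare$$

## Appendix B. Proofs of the lemmas of Appendix A and of Proposition A.3

### B.1 Proof of Proposition A.3

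Condition on the $3T$ matrices, so that the runs are independent. At each step, given the earlier shifts, a surviving expert is discarded with probability $1/K$. Three given experts therefore all survive a run with probability at least $1-3T/K=1/2$. Hence, with probability at least $1-n^32^{-R}\ge1-\delta/2$, every triple of experts, repetitions allowed, survives in some run.

Assume this event and $\xi$. By Lemma A.2, every edge $i\to j$ has $i<j$. The graph is thus acyclic, and $\hat\pi$ respects all its edges.

Fix $j\in[n]$ and let $i=\hat\pi^{-1}(j)$. We claim that $i$ and $j$ share a final group in some run. This is clear if $i=j$. Suppose $i>j$, the other case being symmetric. The expert $i$ takes one of the first $j$ ranks, so some $i'\le j$ has $\hat\pi(i')>j=\hat\pi(i)$. Consider a run in which $i'$, $j$ and $i$ survive. There is no edge $i'\to i$ and the groups are correctly ordered, so $i'$ and $i$ share a final group. As $i'\le j<i$, this group also contains $j$.

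For such a common group $F$, we have
$$(M_{ik}-M_{jk})^2\le2\big(M_{ik}-\overline M_k(F)\big)^2+2\big(M_{jk}-\overline M_k(F)\big)^2 .$$
Sum over $k$ and $j$. Each expert appears once in the role of $j$ and once in the role of $i$, which gives the result. $\blacksquare$

### B.2 Proof of Lemma A.2

Let $i$ and $j$ be survivors from the same parent group. If the new group of $i$ strictly precedes that of $j$, then a multiple of $K$ lies strictly between $b_i$ and $b_j$. Thus $b_j\ge b_i+2$ and $\hat s_j-\hat s_i>2\tau\sqrt q$. By (4), $s_j>s_i$, which forces $j>i$. The first assertion follows by induction on the step.

If $i$ and $j$ are in the same new group, then $|b_i-b_j|\le K-2$. Thus $|\hat s_i-\hat s_j|\le2(K-1)\tau\sqrt q$, and (4) gives $|s_i-s_j|\le w$. By isotonicity,
$$\sum_{k\in Q}\omega_k=s_{\max P}-s_{\min P}\le w .$$
The rest of (7) follows from $V(P,D)\le p\sum_{k\in D}\omega_k^2$ and $\omega_k\le1$. $\blacksquare$

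### B.3 Proof of Lemma A.1

Let $X$ be any of the $3T$ matrices. The variable $\lambda_0X_{ik}$ is a sum of $\mathrm{Poisson}(\lambda_0)$ many independent observations of $M_{ik}$. Since $e^z\le1+z+z^2$ for $z\le3/2$, we have for $|x|\le1$
$$\log\mathbb E\,e^{x\lambda_0(X_{ik}-M_{ik})}\le\lambda_0\big(e^{xM_{ik}+x^2/2}-1-xM_{ik}\big)\le3\lambda_0x^2 .$$
Let $W$ be a fixed matrix with $\|W\|_\infty\le1$ and at most $\nu$ nonzero entries, where $\nu\ge\tau^2$. Chernoff's bound with $x=\tau/(6\sqrt\nu)\le1$ gives
$$\mathbb P\big(|\langle W,X-M\rangle|>\tau\sqrt\nu\big)\le2e^{3\lambda_0\nu x^2-\lambda_0x\tau\sqrt\nu}=2e^{-\lambda_0\tau^2/12}=\frac\delta{10ndRT}.$$
By scaling, for any fixed $W$ with at most $\nu$ nonzero entries, where $\nu\ge\tau^2$, the inequality
$$|\langle W,X-M\rangle|\le\tau\sqrt\nu\,\|W\|_\infty\tag{9}$$
fails with probability at most $\delta/(10ndRT)$.

In each application below, $W$ and $\nu$ are determined by $M$, the shifts, and the matrices that precede $X$. We may therefore apply (9) conditionally on these.

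- For (4), take $\nu=q$ if $q\ge\tau^2$. Otherwise, $|\hat s_i-s_i|\le q\le\tau\sqrt q$ holds trivially.
- For (5), take $\nu=2a$, with $\|W\|_\infty\le1/a$.
- For the first bound of (6), take $\nu=q$.
- The second bound of (6) is trivial if $\tau>1$. Otherwise, apply (9) to each entry of $Y''$, with $\nu=1$.
- For the third bound of (6), note that $\sum_{i\in P}\alpha_iM_{ik}=\sum_{i\in P}s'_i(A_k)_i$ and $c_k=\sum_{i\in P}s_i(A_k)_i$. Therefore
$$\hat c_k-c_k=\sum_{i\in P}\alpha_i(Y''_{ik}-M_{ik})+\sum_{i\in P}\sum_{l\in Q}(A_k)_i(Y'_{il}-M_{il}).$$
Apply (9) to these two sums, with $\nu=p$ and $\nu=pq$, and use $\|A_k\|_\infty\le\omega_k$.

This makes at most $2n+3nd\le5nd$ applications per step. A union bound over the $RT$ steps concludes the proof. $\blacksquare$

## Appendix C. Proof of Proposition A.4

We start with a deterministic fact, which turns small covariances into a small total variance.

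**Lemma C.1.** *Let $(A_k)_{k\in D}$ be a nonempty finite family of nondecreasing vectors in $\mathbb R^p$, each with sum zero. Then $\langle A_k,A_l\rangle\ge0$ for all $k,l$, and*
$$\sum_{k\in D}\|A_k\|^2\le2\log(ep)\,\max_{k\in D}\sum_{l\in D}\langle A_k,A_l\rangle .$$

*Proof.* For centered vectors, $\langle x,y\rangle=\frac1p\sum_{i<j}(x_j-x_i)(y_j-y_i)$. This proves the first assertion.

Let $f(j)=\sqrt{j\wedge(p-j)}$, and define $v\in\mathbb R^p$ by $v_i=f(i-1)-f(i)$. Then $v$ is centered, and
$$\|v\|^2\le2\sum_{j=1}^p(\sqrt j-\sqrt{j-1})^2\le2\sum_{j=1}^p\frac1j\le2\log(ep).$$
Let $e_j$ be the indicator vector of $\{j+1,\dots,p\}$ minus its mean. We have $\|e_j\|=\sqrt{j(p-j)/p}\le f(j)=\langle v,e_j\rangle$. A centered nondecreasing vector $x$ equals $\sum_{j<p}(x_{j+1}-x_j)e_j$, with nonnegative coefficients. The triangle inequality thus gives $\|x\|\le\langle v,x\rangle$.

Put $\beta_k=\|A_k\|$ and $S=\sum_k\beta_k^2$. Then $S\le\langle v,\sum_k\beta_kA_k\rangle$. By the Cauchy–Schwarz inequality and $\beta_k\beta_l\le(\beta_k^2+\beta_l^2)/2$,
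$$S^2\le\|v\|^2\sum_{k,l}\beta_k\beta_l\langle A_k,A_l\rangle\le\|v\|^2\sum_k\beta_k^2\sum_l\langle A_k,A_l\rangle\le\|v\|^2\,S\,\max_k\sum_l\langle A_k,A_l\rangle .\qquad\blacksquare$$

We now fix a run and a step, and work on $\xi$.

**Step 0: the case $q\wedge m<\tau^2$.** By (7), the sum to be bounded is at most $nw$. If $q<\tau^2$, then $nw\le2Kn\tau^2$. If $m<\tau^2$, then $nw\le2K\rho_0$ by (3). From now on we assume $q\wedge m\ge\tau^2$, so that (5) and (6) hold.

**Step 1: Markov's inequality.** Suppose that, in a group $P$, we have $f_l-\eta\le Z_l\le g_l+\eta$ and $g_l\ge0$ for all $l\in Q$. Let $k\in D(P)$. More than $q/2$ questions $l$ satisfy $Z_l\ge Z_k$, since $k$ and all the kept questions do. Each of them has $g_l\ge f_k-2\eta$. Hence
$$\max_{k\in D(P)}f_k\le\frac2q\sum_{l\in Q}g_l+2\eta .\tag{10}$$

**Step 2: large groups.** By (7), the $s_i$, $i\in P$, lie in an interval of length $w$. So (6) gives $\|\alpha\|_\infty\le w+2\tau\sqrt q\le2w$. Since $2\tau^2\sqrt{pq}\le w\tau\sqrt p$, it follows from (2) and (6) that
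$$c_l-\eta\le Z_l\le c_l+2\tau\sqrt{pq}\,\omega_l+\eta,\qquad\text{with }\eta=3w\tau\sqrt p .$$
By Lemma C.1, all the $\langle A_k,A_l\rangle$ are nonnegative, and so are the $c_l$. Moreover,
$$\sum_{l\in Q}c_l=\Big\|\sum_{l\in Q}A_l\Big\|^2\le pw^2\qquad\text{and}\qquad\sum_{l\in Q}\omega_l\le w .$$
Therefore (10) yields
$$\max_{k\in D(P)}c_k\le\frac{2pw^2}q+4w\tau\sqrt{\frac pq}+6w\tau\sqrt p\le8K^2\tau^2p+\frac{10w\tau p}{\sqrt m},$$
where we used $q\ge1$ and $p>m$. Since $\sum_{l\in D(P)}\langle A_k,A_l\rangle\le c_k$, Lemma C.1 bounds $V(P,D(P))$ by $2\log(en)$ times this quantity. The groups are disjoint, so by (3)
$$\sum_{P\text{ large}}V(P,D(P))\le2\log(en)\,(8K^2n\tau^2+20K\rho_0).\tag{11}$$

**Step 3: small groups.** We may assume that a small group exists. Then $m\ge1$ and $a\le2m$. The groups are correctly ordered, so $\Delta_l(P)\ge\omega_l(P)\ge0$ for all $l\in[d]$. By (5) and (10),
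$$\max_{k\in D(P)}\omega_k(P)\le\frac2q\sum_{l=1}^d\Delta_l(P)+\frac{4\tau}{\sqrt m}.\tag{12}$$
We claim that, for each $l\in[d]$,
$$\sum_{P\text{ small}}|P|\,\Delta_l(P)\le7m .\tag{13}$$
With the groups fixed, the left side is linear in column $l$, virtual entries included. As $M_{il}=\int_0^1\mathbf 1\{M_{il}>y\}\,dy$, it suffices to treat a nondecreasing column with values in $\{0,1\}$.

For such a column, let $P_0$ be the first group containing a $1$, or the last group if there is none. Along the padded line, the column equals $0$ before $P_0$ and $1$ after $P_0$. Thus $\Delta_l(P)\le1$ always, and $\Delta_l(P)=0$ unless $P^-\cup P\cup P^+$ meets $P_0$. A small group for which this happens is either $P_0$ itself, or lies within the $a+m\le3m$ positions on one side of $P_0$. These small groups have total size at most $7m$, which proves (13).

Combining (7), (12) and (13), we obtain
$$\sum_{P\text{ small}}V(P,D(P))\le w\Big(\frac{14md}q+\frac{4n\tau}{\sqrt m}\Big)\le\frac{18\,wn\tau}{\sqrt m}=36K\rho_0 .\tag{14}$$
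Here we used $md/q=(n\tau)^{2/3}\le n\tau/\sqrt m$, which holds because $m\le(n\tau)^{2/3}$.

Adding (11) and (14), and using $K\ge6$, proves the proposition. This completes the proof of Theorem 2.2. $\blacksquare$

## Appendix D. Proof of the minimax lower bound

We use the staircase construction of [13]. Pairing the experts allows a two-point argument in the style of Assouad, in place of Fano's inequality.

**Step 1: the prior.** Fix $h,\theta\in(0,1]$ with $\lambda h^2\le1/2$. Form $\lfloor n/2\rfloor$ pairs of experts, and give a zero row to the leftover expert, if any. Spread the pairs evenly over $\lfloor1/h\rfloor$ blocks, so that each block has at most $nh+1$ pairs.

Independently for each block $b$, draw $\zeta\in\{0,1\}^d$ with independent $\mathrm{Bernoulli}(\theta)$ entries. In each pair of the block, a fair coin selects a *high* expert, with row $(b-1)h\mathbf 1+h\zeta$. The other expert is *low*, with row $(b-1)h\mathbf 1$. Sorting the rows gives a matrix $M^*\in\mathbb C_{\rm iso}$, and the loss equals $\sum_{i,k}(M_{ik}-M^*_{\hat\pi(i)k})^2$.

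Suppose that $\hat\pi$ ranks the low expert $i$ of a pair above the high expert $j$, and that $\zeta_k=1$. Then
$$(M_{jk}-M^*_{\hat\pi(j)k})+(M^*_{\hat\pi(i)k}-M_{ik})\ge h,$$
so the entries $(i,k)$ and $(j,k)$ contribute at least $h^2/2$ to the loss.

**Step 2: testing one coin.** Fix a pair and a question $k$. Condition on $\zeta_k=1$ and on all the other coins. Only the data of the block matter, and its columns are independent. Let $\mathbf P_1,\mathbf P_2$ be the laws of these data for the two values of the coin, and let $\mathbf P_0$ be their law when both experts of the pair are low.

Take as reference the law in which the whole block is low. The likelihood ratio for raising one entry by $h$ has second moment
$$1+\kappa=\exp\big(\lambda(e^{h^2}-1)\big)\le e^{2\lambda h^2},\qquad\text{so that }\kappa\le4\lambda h^2 .$$
Put $\theta_k=1$, and $\theta_l=\theta$ for $l\ne k$. In column $l$, the densities of $\mathbf P_0$ and $\mathbf P_1$ are $1-\theta_l+\theta_l\Lambda$ and $1-\theta_l+\theta_l\Lambda\Lambda'$. Here $\Lambda'$ is one such ratio, and $\Lambda$ is a product of at most $nh$ others, all independent. The same holds for $\mathbf P_2$. The $\chi^2$-divergence from $\mathbf P_0$ in this column is therefore
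$$\chi_l^2=\kappa\,\mathbb E\Big[\frac{\theta_l^2\Lambda^2}{1-\theta_l+\theta_l\Lambda}\Big].$$
It equals $\kappa$ if $\theta_l=1$, and it is at most $2\kappa\theta_l^2e^{2\lambda nh^3}$ if $\theta_l\le1/2$.

Suppose that $\sum_l\chi_l^2\le1/4$. Then $\chi^2(\mathbf P_j\|\mathbf P_0)\le e^{1/4}-1$ for $j=1,2$, and hence $\mathrm{TV}(\mathbf P_1,\mathbf P_2)\le(e^{1/4}-1)^{1/2}<3/5$. Any estimator then inverts the pair with conditional probability at least $1/5$. Summing over pairs and questions, the Bayes risk is at least $nd\theta h^2/30$.

**Step 3: choice of the parameters.** First take $\theta=1$ and $h=1/(4\sqrt{\lambda d})$, which is allowed because $\lambda d\ge1$. Then $\sum_l\chi_l^2=d\kappa\le1/4$, and the risk is at least $n/(480\lambda)$.

Next take $h=\frac18\big[1\wedge(n\lambda)^{-1/3}\big]$, so that $\rho_{\rm perm}=8nh\sqrt{d/\lambda}+n/\lambda$. If $h\sqrt{\lambda d}<1/6$, then $\rho_{\rm perm}\le3n/\lambda$ and the first bound suffices.

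Otherwise, set $\theta=1/(12h\sqrt{\lambda d})\le1/2$. Since $\lambda\le8n^2$, we have $\lambda h^2\le1/32$. Also $e^{2\lambda nh^3}\le2$. Thus
$$\sum_l\chi_l^2\le\kappa+4d\kappa\theta^2\le\frac18+\frac19<\frac14,$$
and the risk is at least $nh\sqrt{d/\lambda}/360$. Together with the first bound, this proves Theorem 2.1. $\blacksquare$
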